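\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{\Large\bf Normal Ordering and the Dirac Phase\\ from Two-loop Radiative Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-loop neutrino mass mechanism with approximate $L_e-L_\mu-L_\tau$ conservation gives bimaximal mixing and $\Delta m^2_\odot/\Delta m^2_{atm}\sim\epsilon m_e/m_\tau$, both of which are now excluded. We show that if the doubly charged scalar conserves $L_e-L_\mu$ instead, this estimate is replaced by a sum rule that expresses $\Delta m^2_\odot/\Delta m^2_{atm}$ through the mixing matrix alone. The sum rule is exact at two loops and agrees with present data. It excludes the inverted ordering and determines $\cos\delta$ uniquely. For the central values of the other oscillation parameters it requires $\sin^2\theta_{23}\geq0.511$, and for $\sin^2\theta_{23}\leq0.58$ it gives $|\delta-180^\circ|\lesssim15^\circ$ and $|M_{ee}|=3.2$--$3.7$ meV. We classify all patterns of vanishing couplings and find that, for the normal ordering, this pattern and its $\mu$--$\tau$ mirror image are the only viable ones that predict more than a massless neutrino. With one vector-like charged lepton, it is realized at 2 TeV by Yukawa couplings between about 0.01 and 0.1.
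\end{abstract}

\section{Introduction}
Four of the six parameters of neutrino oscillations are now known to a few percent or better. A global analysis that includes the recent JUNO data \cite{JUNO} finds, for the normal ordering \cite{NuFit},\footnote{We quote the variant labelled ATM-IC23 and use the standard parametrization of the mixing matrix $U$, with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$.}
\begin{equation}
\begin{aligned}
&\Delta m^2_\odot\equiv\Delta m^2_{21}=7.451^{+0.071}_{-0.069}\times10^{-5}~{\rm eV}^2, && s_{12}^2=0.3039^{+0.0054}_{-0.0055},\\
&\Delta m^2_{atm}\equiv\Delta m^2_{31}=2.514^{+0.015}_{-0.015}\times10^{-3}~{\rm eV}^2, && s_{13}^2=0.02240^{+0.00052}_{-0.00057}.
\end{aligned}
\label{data}
\end{equation}
The ordering, the octant of $\theta_{23}$ and the Dirac phase $\delta$ are not settled, although the normal ordering is preferred \cite{NuFit,Bari,Valencia}. A model of neutrino masses should reproduce Eq.(\ref{data}) and, if possible, predict these unknowns.

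Small neutrino masses can arise from loops containing a charged $SU(2)_L$-singlet scalar $h^+$, which couples to two lepton doublets through an antisymmetric matrix $f$ \cite{Zee}. In the two-loop mechanism of Zee and Babu \cite{ZeeBabu}, a second singlet $k^{++}$ couples to right-handed charged leptons through a symmetric matrix $g$, and to $h^+h^+$ with strength $\mu_0$. The neutrino mass matrix is
\begin{equation}
M=f\,\Omega\,f^T,\qquad \Omega=\Omega^T,
\label{form}
\end{equation}
where $\Omega_{\alpha\beta}\sim\mu_0m_\alpha g^*_{\alpha\beta}m_\beta/(16\pi^2m)^2$ for scalar masses of order $m$. The form (\ref{form}) is shared by a wider class of models with a single $h^+$ \cite{Felkl}. It makes one neutrino massless and fixes the ratios of the $f$'s in terms of $U$. For general $g$ it imposes no further relation on the oscillation parameters, and the usual solutions need the hierarchy $g_{\tau\tau}/g_{\mu\mu}\sim m_\mu^2/m_\tau^2$ \cite{General,Revisited}. A recent Froggatt--Nielsen model accounts for this hierarchy, but leaves free coefficients of order one \cite{Anarchy}. Correlations among the observables have been studied numerically with modular symmetries \cite{Modular}.

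Lavoura \cite{Lavoura} and Kitabayashi and Yasu\`e \cite{KY} made the mechanism predictive by means of an approximate conservation of $L'=L_e-L_\mu-L_\tau$. The main result of Ref.\cite{KY} is bimaximal mixing together with
\begin{equation}
\Delta m^2_\odot/\Delta m^2_{atm}\sim\epsilon\,m_e/m_\tau ,
\label{old}
\end{equation}
where $\epsilon\sim0.1$ is the relative size of the breaking of $L'$. This ratio is a thousand times smaller than the one in Eq.(\ref{data}), and the model also gives $\theta_{13}=0$.

We keep their idea that a lepton number selects the couplings of $k^{++}$, and we determine which selections the data allow. This leads to $L_e-L_\mu$ and to the sum rule (\ref{sumrule}), which replaces Eq.(\ref{old}) and has no adjustable parameter. Several ingredients have appeared separately. A $k^{++}$ coupled only to $e\mu$ and $\tau\tau$ occurs in models of lepton triality \cite{Triality}, where it does not generate the neutrino masses. Vector-like leptons have been added to the two-loop mechanism in Ref.\cite{Vectorlike}. Rephasing-invariant relations of a similar kind, for invertible $M$, arise in the seesaw models of Ref.\cite{Five}. To our knowledge the classification, the sum rule and its consequences are new.

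\section{Mixing Sum Rule}
This section uses only Eq.(\ref{form}), in the basis where the charged leptons are diagonal. The inequalities below hold for all $\delta$ throughout the region
\begin{equation}
0.285\leq s_{12}^2\leq0.325,\quad 0.020\leq s_{13}^2\leq0.025,\quad 0.41\leq s_{23}^2\leq0.59,
\label{box}
\end{equation}
supplemented for the normal ordering by $0.028\leq r\leq0.032$, where $r=\Delta m^2_\odot/\Delta m^2_{atm}$. This region contains the $3\sigma$ ranges of Refs.\cite{NuFit,Bari} for both orderings. With $P_{\alpha i}=|U_{\alpha i}|^2$, it implies
\begin{equation}
\begin{aligned}
&0.533<s_{12}<0.571, && 0.821<c_{12}<0.846, && 0.451<s_{12}c_{12}<0.469,\\
&0.141<s_{13}<0.159, && s_{23}c_{23}>0.491, && |\cos2\theta_{23}|\leq0.18,\\
&P_{\mu3},P_{\tau3}>0.399, && P_{\mu2},P_{\tau2}<0.52, && 0.167<\sqrt r<0.179,
\end{aligned}
\label{bounds}
\end{equation}
and no element of $U$ vanishes in it.

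Write $f_{\alpha\beta}=\epsilon_{\alpha\beta\gamma}a_\gamma$, so that $a=(f_{\mu\tau},-f_{e\tau},f_{e\mu})$ and $Ma=0$. We have $M=U^*{\rm diag}(\tilde m_1,\tilde m_2,\tilde m_3)U^\dagger$, where $\tilde m_i$ is the mass $m_i$ times a Majorana phase. Since two neutrinos are massive, $a$ is proportional to the first column of $U$ for the normal ordering and to the third column for the inverted ordering \cite{General}. All three $f$'s are therefore nonzero.

Let $N_\alpha=a_\alpha^2M_{\alpha\alpha}$, and let $(\alpha,\beta,\gamma)$ denote a permutation of $(e,\mu,\tau)$. For a symmetric $M$, the condition $Ma=0$ is equivalent to
\begin{equation}
2a_\beta a_\gamma M_{\beta\gamma}=N_\alpha-N_\beta-N_\gamma ,
\label{offdiag}
\end{equation}
so $M$ is determined by $a$ and the vector $(N_e,N_\mu,N_\tau)$. The diagonal elements of Eq.(\ref{form}) read
\begin{equation}
N_\alpha=w_{\beta\beta}+w_{\gamma\gamma}-2w_{\beta\gamma},\qquad
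w_{\rho\sigma}=\frac{(a_ea_\mu a_\tau)^2}{a_\rho a_\sigma}\,\Omega_{\rho\sigma}.
\label{Nw}
\end{equation}
The entries $ee$, $\mu\mu$, $\tau\tau$, $\mu\tau$, $e\tau$, $e\mu$ of $\Omega$ thus contribute to this vector along
\begin{equation}
(0,1,1),\quad(1,0,1),\quad(1,1,0),\quad(1,0,0),\quad(0,1,0),\quad(0,0,1),
\label{directions}
\end{equation}
respectively.

By a \emph{pattern} we mean a set of entries of $\Omega$ that may take arbitrary complex values while the others vanish. If the directions of a pattern span all three dimensions, it reproduces every $M$ with $Ma=0$ and predicts only the massless neutrino. Otherwise they lie in a plane spanned by two of the vectors (\ref{directions}). The fifteen pairs give the following nine planes:
\begin{equation}
\begin{array}{llll}
{\rm (i)} & \{\alpha\alpha,\alpha\beta,\alpha\gamma\}: & N_\alpha=0, & \mbox{that is, } M_{\alpha\alpha}=0,\\[2pt]
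{\rm (ii)} & \{\beta\beta,\gamma\gamma\}: & N_\alpha=N_\beta+N_\gamma, & \mbox{that is, } M_{\beta\gamma}=0,\\[2pt]
{\rm (iii)} & \{\alpha\alpha,\beta\gamma\}: & N_\beta=N_\gamma. &
\end{array}
\label{planes}
\end{equation}
The braces list all the entries whose directions lie in the plane. Each condition is sufficient as well as necessary for the listed pattern, because Eq.(\ref{Nw}) can then be solved for its entries.

Consider the normal ordering, for which $m_1=0$ and $m_2/m_3=\sqrt r$. Define $\kappa_\rho=|U_{\rho3}/U_{\rho2}|$. A zero $M_{\rho\sigma}=0$ requires $\sqrt r=\kappa_\rho\kappa_\sigma$. In the region (\ref{box}) we have $0.25<\kappa_e<0.30$ and $\kappa_{\mu,\tau}>0.87$, so $\kappa_e^2<0.09$ while every other product exceeds $0.21$. No element of $M$ can vanish, as is familiar from the minimal seesaw model \cite{Occam}, and the types (i) and (ii) are excluded. In particular, the model of Ref.\cite{KY}, whose pattern is $\{ee,e\mu,e\tau\}$, cannot be repaired by turning on $f_{\mu\tau}$.\footnote{It fails for the inverted ordering too, since there $|M_{ee}|\geq m_1P_{e1}-m_2P_{e2}>0$.}

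For the type (iii) we introduce the sides of two unitarity triangles,
\begin{equation}
p_\alpha=U_{\alpha1}U^*_{\alpha2},\qquad q_\alpha=U_{\alpha1}U^*_{\alpha3},\qquad \sum_\alpha p_\alpha=\sum_\alpha q_\alpha=0 .
\end{equation}
Up to a common factor, $N_\alpha=\tilde m_2p_\alpha^2+\tilde m_3q_\alpha^2$. The condition $N_\beta=N_\gamma$ becomes
\begin{equation}
\tilde m_2\,p_\alpha(p_\beta-p_\gamma)+\tilde m_3\,q_\alpha(q_\beta-q_\gamma)=0 .
\label{complex}
\end{equation}
The phase of this equation fixes the Majorana phase, and its modulus gives
\begin{equation}
\sqrt r=\kappa_\alpha\,\frac{|q_\beta-q_\gamma|}{|p_\beta-p_\gamma|}.
\label{modulus}
\end{equation}
For $\alpha=e$, Eq.(\ref{bounds}) yields
\begin{equation}
\begin{aligned}
|q_\tau-q_\mu|&=c_{13}\left|s_{12}\sin2\theta_{23}-c_{12}s_{13}\cos2\theta_{23}\,e^{i\delta}\right|>0.49,\\
|p_\tau-p_\mu|&=\left|s_{12}c_{12}(1+s_{13}^2)\cos2\theta_{23}+s_{13}\sin2\theta_{23}(c_{12}^2e^{i\delta}-s_{12}^2e^{-i\delta})\right|<0.25 .
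\end{aligned}
\end{equation}
This would need $\sqrt r>0.49$ and is excluded. Only $\{e\mu,\tau\tau\}$ and $\{e\tau,\mu\mu\}$ remain. They are precisely the entries allowed by $L_e-L_\mu$ and by $L_e-L_\tau$, respectively. Both entries must be nonzero, since a single entry belongs to the type (i). The two patterns are exchanged by $\theta_{23}\to\pi/2-\theta_{23}$ and $\delta\to\delta+\pi$, so it is enough to study the first.

For $\alpha=\tau$, the parallelogram law $|q_e-q_\mu|^2=2|q_e|^2+2|q_\mu|^2-|q_\tau|^2$ and its analogue for $p$ turn Eq.(\ref{modulus}) into the sum rule
\begin{equation}
\boxed{\;\frac{\Delta m^2_\odot}{\Delta m^2_{atm}}=\frac{P_{\tau3}}{P_{\tau2}}\cdot
\frac{2P_{e1}P_{e3}+2P_{\mu1}P_{\mu3}-P_{\tau1}P_{\tau3}}{2P_{e1}P_{e2}+2P_{\mu1}P_{\mu2}-P_{\tau1}P_{\tau2}}\;}
\label{sumrule}
\end{equation}
We call the numerator and denominator of the last fraction $n=|q_e-q_\mu|^2$ and $d=|p_e-p_\mu|^2$.

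The smallness of $r$ forces $\delta$ toward $\pi$. Indeed, $q_e-q_\mu=c_{13}(A+Be^{i\delta})$, and so
\begin{equation}
n=c_{13}^2\left[(A-B)^2+4AB\cos^2\frac\delta2\right],\quad A=s_{12}s_{23}c_{23},\quad B=c_{12}s_{13}(1+s_{23}^2).
\label{nAB}
\end{equation}
Since $0.43<|p_e|<0.46$ and $|p_\mu|\leq(1-P_{\mu3})/2<0.301$, we have $0<d<0.58$. It follows that
\begin{equation}
\begin{aligned}
&P_{\tau3}\,n\geq4c_{13}^4s_{12}c_{12}s_{13}s_{23}c_{23}(1-s_{23}^4)\cos^2\frac\delta2\geq0.077\cos^2\frac\delta2,\\
&rP_{\tau2}\,d<0.0097 .
\end{aligned}
\label{crude}
\end{equation}
Even these crude bounds give $\cos\delta<-0.74$ for every solution in the region (\ref{box}).

The solution for $\cos\delta$ is unique. At fixed mixing angles, $x=P_{\tau2}$ is an increasing linear function of $\cos\delta$. The other $\delta$-dependent quantities are
\begin{equation}
P_{\tau1}=1-P_{\tau3}-x,\qquad P_{\mu2}=1-P_{e2}-x,\qquad P_{\mu1}=P_{\tau3}-P_{e1}+x .
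\end{equation}
The sum rule is then the cubic equation $\Phi(x)\equiv P_{\tau3}n-rxd=0$, and
\begin{equation}
\Phi'(x)=P_{\tau3}(2P_{\mu3}+P_{\tau3})-r\left[d+x\,(2P_{\mu2}-2P_{\mu1}+P_{\tau2}-P_{\tau1})\right]>0.47-4r>0 .
\end{equation}
By Eq.(\ref{crude}), $\Phi>0$ at $\delta=0$. Hence there is exactly one solution if $\Phi\leq0$ at $\delta=\pi$, and none otherwise. At $\delta=\pi$ all $p_\alpha$ and $q_\alpha$ are real, and $|q_\mu|-|q_e|=c_{13}(A-B)>0$ because $A>0.26$ and $B<0.22$. The condition for a solution is therefore
\begin{equation}
\sqrt r\;\geq\;\left.\frac{q_\mu^2-q_e^2}{p_e^2-p_\mu^2}\right|_{\delta=\pi},
\label{exist}
\end{equation}
where $p_e$ and $q_e$ do not depend on $\theta_{23}$, and
\begin{equation}
\begin{aligned}
|q_\mu|&=(s_{12}c_{23}-c_{12}s_{23}s_{13})\,s_{23}c_{13},\\
|p_\mu|&=(s_{12}c_{23}-c_{12}s_{23}s_{13})(c_{12}c_{23}+s_{12}s_{23}s_{13}).
\end{aligned}
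\end{equation}
Both factors of $|p_\mu|$ decrease with $\theta_{23}$. So does $|q_\mu|$, whose derivative is $c_{13}$ times $s_{12}\cos2\theta_{23}-c_{12}s_{13}\sin2\theta_{23}<0.103-0.113$. The right-hand side of Eq.(\ref{exist}) is thus decreasing, and the condition is a lower bound on $\theta_{23}$. For the central values (\ref{data}), the right-hand side equals $0.1728$ at $s_{23}^2=0.51$ and $0.1675$ at $s_{23}^2=0.52$, whereas $\sqrt r=0.1722$. We obtain
\begin{equation}
s_{23}^2\geq0.511\pm0.014 .
\label{octant}
\end{equation}
The error adds in quadrature $0.012$ from $\theta_{12}$, $0.008$ from $\theta_{13}$ and $0.002$ from $r$. If CP is conserved, Eq.(\ref{octant}) becomes an equality.

The rest of $M$ is now fixed. Eliminating $\tilde m_2$ with Eq.(\ref{complex}) gives
\begin{equation}
U_{e1}^2M_{ee}=\tilde m_3\,\frac{p_e^2q_\mu^2-p_\mu^2q_e^2}{p_e^2-p_\mu^2},\qquad
U_{\tau1}^2M_{\tau\tau}=2\tilde m_3\,q_\tau\,\frac{p_\mu q_e-p_eq_\mu}{p_e-p_\mu}.
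\end{equation}
With $|U_{e2}U_{\mu3}-U_{e3}U_{\mu2}|=|U_{\tau1}|$, these become
\begin{equation}
|M_{ee}|=m_3P_{\mu1}\sqrt{\frac{2P_{e2}P_{\mu3}+2P_{e3}P_{\mu2}-P_{\tau1}}{P_{\tau2}\,d}},\qquad
|M_{\tau\tau}|=2m_3\sqrt{\frac{P_{e1}P_{\mu1}P_{\tau3}}{d}} .
\label{mee}
\end{equation}
The predictions are listed in Table \ref{tab:pred}. Each column can be checked by substitution in Eqs.(\ref{sumrule}) and (\ref{mee}).

\begin{table}[h]
\caption{\label{tab:pred}Solutions of the sum rule for the central values in Eq.(\ref{data}).}
\begin{center}
\begin{tabular}{|c|ccccc|}
\hline
$s_{23}^2$ & 0.5113 & 0.52 & 0.53 & 0.55 & 0.58\\
\hline
$P_{\tau2}$ & 0.2904 & 0.2967 & 0.3040 & 0.3187 & 0.3410\\
$|\delta-180^\circ|$ & $0^\circ$ & $5^\circ$ & $8^\circ$ & $11^\circ$ & $15^\circ$\\
$|M_{ee}|$ (meV) & 3.69 & 3.63 & 3.57 & 3.44 & 3.24\\
$|M_{\tau\tau}|$ (meV) & 26.5 & 26.1 & 25.6 & 24.6 & 23.2\\
\hline
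\end{tabular}
\end{center}
\end{table}

We have so far assumed the normal ordering, but the pattern $\{e\mu,\tau\tau\}$ in fact requires it. If $m_3=0$, the steps that led to Eq.(\ref{sumrule}) give
\begin{equation}
m_1^2F_1=m_2^2F_2,\qquad F_i=P_{\tau i}\,(2P_{e3}P_{ei}+2P_{\mu3}P_{\mu i}-P_{\tau3}P_{\tau i})\geq0 .
\label{IO}
\end{equation}
Because $m_2>m_1$, this is impossible if $F_2>F_1$. Substitute $P_{\mu i}=1-P_{ei}-P_{\tau i}$. The only quadratic term in $F_2-F_1$ is then a $\delta$-independent multiple of $P_{\tau2}^2-P_{\tau1}^2=(1-P_{\tau3})(P_{\tau2}-P_{\tau1})$. Hence $F_2-F_1$ is linear in $\cos\delta$, and it suffices to examine $\cos\delta=\pm1$. There $P_{\tau3}F_i=Z_i^2$ with $Z_i=P_{\mu3}P_{\mu i}-P_{e3}P_{ei}$, and
\begin{equation}
\begin{aligned}
Z_2+Z_1&=P_{\mu3}(1-P_{\mu3})-P_{e3}(1-P_{e3})>0,\\
Z_2-Z_1&=P_{\mu3}\cos2\theta_{12}\left[c_{23}^2+s_{13}^2\left(s_{23}^{-2}-s_{23}^2\right)\mp s_{13}\tan2\theta_{12}\sin2\theta_{23}\right].
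\end{aligned}
\end{equation}
In the region (\ref{box}) the bracket exceeds $0.41+1.1s_{13}^2-2.68s_{13}>0.01$. Thus $F_2>F_1$ for every $\delta$, and the inverted ordering is excluded.

These predictions are compatible with the current indications. The first four columns of Table \ref{tab:pred}, with $\delta\geq180^\circ$, lie within the quoted intervals $s_{23}^2=0.480^{+0.076}_{-0.015}$ and $\delta=(207^{+24}_{-38})^\circ$ of the fit used in Eq.(\ref{data}). The analysis of Ref.\cite{Valencia} has its best fit in the second octant with $\delta\simeq194^\circ$. The best fits of Refs.\cite{NuFit,Bari} are in the first octant; the narrowest of these results, $s_{23}^2=0.480^{+0.025}_{-0.015}$ with all atmospheric data \cite{NuFit}, is about one combined standard deviation below Eq.(\ref{octant}). These are comparisons with one-dimensional intervals and not a joint fit. The mirror pattern $\{e\tau,\mu\mu\}$ requires $s_{23}^2\leq0.489\pm0.014$ and $\cos\delta>0.74$. It lies outside the $2\sigma$ range $0.92\leq\delta/\pi\leq1.65$ of Ref.\cite{Bari}, although it is not excluded at $3\sigma$.

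\section{Two-loop Masses with $L_e-L_\mu$}
We now construct a weakly coupled model with the pattern $\{e\mu,\tau\tau\}$. Besides the lepton doublets $\psi_L^\alpha$, the singlets $\ell_R^\alpha$ and the Higgs doublet $\phi$, it contains $h^+$, $k^{++}$ and a vector-like $SU(2)_L$-singlet lepton $E^-$. The number of new fields is the same as in Ref.\cite{KY}, with $E$ in place of the second doubly charged scalar. The lepton number $L$ and $X=L_e-L_\mu$ are assigned as in Table \ref{tab:charges}.

\begin{table}[h]
\caption{\label{tab:charges}Assignments of $L$ and $X$.}
\begin{center}
\begin{tabular}{|c|cccccc|}
\hline
Fields & $\psi^e_L,\ e_R,\ E_{L,R}$ & $\psi^\mu_L,\ \mu_R$ & $\psi^\tau_L,\ \tau_R$ & $\phi$ & $h^+$ & $k^{++}$\\
\hline
$L$ & 1 & 1 & 1 & 0 & $-1$ & $-2$\\
$X$ & 1 & $-1$ & 0 & 0 & 0 & 0\\
\hline
\end{tabular}
\end{center}
\end{table}

A rotation of $(e_R,E_R)$ removes the term $\overline{E_L}e_R$. The most general Yukawa and mass terms that conserve $L$ and $X$ are then
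\begin{equation}
\begin{aligned}
-{\cal L}_0={}&\sum_\alpha y_\alpha\overline{\psi^\alpha_L}\phi\,\ell^\alpha_R+y_E\overline{\psi^e_L}\phi E_R+M_E\overline{E_L}E_R\\
&+\left[g_{\tau\tau}\overline{(\tau_R)^c}\tau_R+2g_{e\mu}\overline{(e_R)^c}\mu_R+2g_{E\mu}\overline{(E_R)^c}\mu_R\right]k^{++}+{\rm h.c.}
\end{aligned}
\label{L0}
\end{equation}
The potential consists of terms built from $\phi^\dagger\phi$, $|h^+|^2$ and $|k^{++}|^2$, and of $\mu_0h^+h^+k^{++\dagger}+{\rm h.c.}$ Both quantum numbers are broken only by
\begin{equation}
-{\cal L}_b=\sum_{\alpha,\beta}f_{\alpha\beta}\,\overline{(\psi^\alpha_L)^c}\,i\tau_2\psi^\beta_L\,h^++{\rm h.c.},
\label{Lb}
\end{equation}
where $f$ is an arbitrary antisymmetric matrix. It is naturally small, since the symmetry is restored at $f=0$.

This breaking can be given a soft origin. Add three heavy singlets $\eta^+_{\alpha\beta}$, each with the $L$ and $X$ that permit a coupling $\lambda_{\alpha\beta}$ to $\psi_L^\alpha\psi_L^\beta$, and break the symmetry only by the dimension-two terms $b_{\alpha\beta}\eta^{+\dagger}_{\alpha\beta}h^+$. Integrating out the $\eta$'s at tree level gives Eq.(\ref{Lb}) with $f_{\alpha\beta}\simeq-\lambda_{\alpha\beta}b_{\alpha\beta}/m_\eta^2$, and no other renormalizable term that breaks $L$ or $X$.

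A Majorana mass needs one vertex $\mu_0$, one $g$ and two $f$'s, so it first arises from the Zee--Babu diagram. Each external neutrino turns into an $h$ and a left-handed charged lepton, and the two charged leptons flip chirality before they meet at the vertex of $k$. The standard result for this diagram is $M_{\alpha\beta}=16\mu_0\sum_{A,B}f_{\alpha A}m_Ag^*_{AB}m_Bf_{\beta B}I(m_A,m_B)$, in terms of the couplings to charged mass eigenstates $A$ and $B$ \cite{Revisited}. In Euclidean momenta,
\begin{equation}
I(m_A,m_B)=\int\!\frac{d^4l\,d^4l'}{(2\pi)^8}\,
\frac{1}{(l^2+m_A^2)(l^2+m_h^2)(l'^2+m_B^2)(l'^2+m_h^2)((l-l')^2+m_k^2)} .
\end{equation}
Let the charged member of $\psi_L^\alpha$ be $\sum_AV_{\alpha A}\ell_L^A$. Then $f_{\alpha A}=\sum_\beta f_{\alpha\beta}V_{\beta A}$, and $M$ has the form (\ref{form}) with
\begin{equation}
\Omega_{\alpha\beta}=16\mu_0\sum_{A,B}V_{\alpha A}\,m_Ag^*_{AB}m_B\,V_{\beta B}\,I(m_A,m_B).
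\end{equation}
Since $V$ mixes only $e$ with $E$, the only nonzero entries are $\Omega_{e\mu}$ and $\Omega_{\tau\tau}$, whatever the masses and the size of this mixing. The resulting mass matrix is
\begin{equation}
M=\Omega_{\tau\tau}\begin{pmatrix}f_{e\tau}^2&f_{e\tau}f_{\mu\tau}&0\\ f_{e\tau}f_{\mu\tau}&f_{\mu\tau}^2&0\\0&0&0\end{pmatrix}
+\Omega_{e\mu}\begin{pmatrix}0&-f_{e\mu}^2&-f_{e\mu}f_{e\tau}\\ -f_{e\mu}^2&0&f_{e\mu}f_{\mu\tau}\\ -f_{e\mu}f_{e\tau}&f_{e\mu}f_{\mu\tau}&2f_{e\tau}f_{\mu\tau}\end{pmatrix}.
\label{Mnu}
\end{equation}
Up to rephasing it depends on four moduli and one phase, and it obeys Eq.(\ref{sumrule}) exactly. To leading order in the light lepton masses and in $y_Ev/M_E$, where $v=174$ GeV,
\begin{equation}
\begin{aligned}
\Omega_{\tau\tau}&=16\mu_0\,g^*_{\tau\tau}m_\tau^2\,I(0,0),\\
\Omega_{e\mu}&=16\mu_0\,m_\mu\left[g^*_{e\mu}m_e\,I(0,0)+g^*_{E\mu}y_Ev\,I(M_E,0)\right].
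\end{aligned}
\label{Omegas}
\end{equation}
For $m_h=m_k=M_E=m$ the integrals are\footnote{Let $S(x,y,z)$ be the $\overline{\rm MS}$ two-loop vacuum integral with squared masses $x,y,z$ in units of $m^2$, and let $t=\ln x$ and $C={\rm Cl}_2(\pi/3)\simeq1.0149$. The known values \cite{FJJ} are $S(0,0,x)=x(-\frac12t^2+2t-\frac52-\frac{\pi^2}6)$, $S(0,x,x)=x(-t^2+4t-5)$ and $S(x,x,x)=x(-\frac32t^2+6t-\frac{15}2+2\sqrt3C)$. By partial fractions, the first numerator in Eq.(\ref{Ivalues}) is $S(0,0,1)-2S(0,1,1)+S(1,1,1)=2\sqrt3C-\pi^2/6$. The second is the derivative of $\frac13S(x,x,x)-\frac12S(0,x,x)$ at $x=1$, which is $2C/\sqrt3$.}
\begin{equation}
I(0,0)=\frac{1.871}{(16\pi^2m)^2},\qquad I(m,0)=\frac{1.172}{(16\pi^2m)^2}.
\label{Ivalues}
\end{equation}

The sum rule survives the one-loop running from $m$ to the weak scale. This running \cite{RGE} acts as $M\to DMD$ with diagonal $D$, so $a\to D^{-1}a$ and each $N_\alpha$ is unchanged. Three-loop effects can modify the sum rule only through additional lepton Yukawa couplings. Power counting puts their relative size at $|y_E|^2/16\pi^2$, $|g|^2/16\pi^2$ or $|f|^2/16\pi^2$, up to logarithms. This is about $10^{-4}$ for the parameters chosen below.

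The new particles also affect charged-lepton processes, as follows.
\begin{enumerate}
\item The decays $\mu\to eee$, $\mu\to e\gamma$, $\tau\to\ell\gamma$ and $\tau\to3\ell$ ($\ell=e,\mu$), as well as the muonium--antimuonium transition, all change $X$. They vanish at $f=0$, and none occurs at tree level. The usual bounds on products of the $g$'s are therefore absent.
\item The loop of $h^+$ induces $\mu\to e\gamma$ \cite{General,Revisited}. The limit of $1.5\times10^{-13}$ on its branching ratio \cite{MEG} gives
\begin{equation}
B(\mu\to e\gamma)=\frac{\alpha_{em}}{48\pi}\frac{|f_{e\tau}f_{\mu\tau}|^2}{G_F^2m_h^4}
\quad\Rightarrow\quad\frac{|f_{e\tau}f_{\mu\tau}|}{m_h^2}<6.5\times10^{-10}~{\rm GeV}^{-2}.
\label{meg}
\end{equation}
\item The exchange of $h^+$ modifies muon decay, which requires $|f_{e\mu}|^2/m_h^2<7\times10^{-9}~{\rm GeV}^{-2}$ \cite{Revisited}.
\item The mixing of $e$ with $E$ shifts the weak couplings of the electron. Electroweak data allow $|y_E|v/M_E\lesssim0.02$ \cite{EW}.
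\end{enumerate}

The second item explains why $E$ is included. The sum rule holds without it, but $\Omega_{e\mu}$ is then proportional to $m_em_\mu$. The integral $I(0,0)$ decreases with $m_k$ and tends to $(\pi^2/3)/(16\pi^2m_h)^2$ as $m_k\to0$ \cite{Revisited}. Without $E$, Eq.(\ref{Mnu}) therefore gives
\begin{equation}
|M_{\tau\tau}|\leq\frac{m_em_\mu}{24\pi^2}\,|\mu_0g_{e\mu}|\,\frac{|f_{e\tau}f_{\mu\tau}|}{m_h^2}
\quad\Rightarrow\quad
|g_{e\mu}|\,|f_{e\tau}f_{\mu\tau}|^{1/2}\,\frac{|\mu_0|}{m_h}>3.9 ,
\end{equation}
where we used Eq.(\ref{meg}) and $|M_{\tau\tau}|>23$ meV from Table \ref{tab:pred}. Large couplings would be unavoidable. With $E$, the factor $m_e$ is replaced by $y_Ev$, and the two entries of $\Omega$ are comparable for $y_E\sim m_\tau^2/(m_\mu v)\simeq0.2$.

As an explicit example we take the CP-conserving point
\begin{equation}
\begin{aligned}
&m_h=m_k=M_E=\mu_0=2~{\rm TeV},\\
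&(f_{\mu\tau},f_{e\tau},f_{e\mu})=f_0\,(0.825,\ 0.296,\ 0.4815),\quad f_0=0.03,\\
&y_E=0.1,\quad g_{\tau\tau}=0.0247,\quad g_{E\mu}=0.0871 .
\end{aligned}
\label{point}
\end{equation}
A coupling $g_{e\mu}$ of similar size has a negligible effect. Equations (\ref{Omegas}) and (\ref{Ivalues}) give $f_0^2\Omega_{\tau\tau}=42.1$ meV and $f_0^2\Omega_{e\mu}=54.2$ meV, so that
\begin{equation}
M\simeq\begin{pmatrix}3.69&-2.29&-7.72\\-2.29&28.65&21.53\\-7.72&21.53&26.47\end{pmatrix}{\rm meV}.
\end{equation}
Its eigenvalues are $0$, $8.6$ and $50.2$ meV, and
\begin{equation}
\begin{aligned}
&\Delta m^2_\odot\simeq7.5\times10^{-5}~{\rm eV}^2,\qquad\Delta m^2_{atm}\simeq2.52\times10^{-3}~{\rm eV}^2,\\
&s_{12}^2\simeq0.304,\qquad s_{13}^2\simeq0.0224,\qquad s_{23}^2\simeq0.51,\qquad\delta=\pi .
\end{aligned}
\end{equation}
The constraints above are satisfied, with $B(\mu\to e\gamma)\simeq1\times10^{-15}$, $|f_{e\mu}|^2/m_h^2\simeq5\times10^{-11}~{\rm GeV}^{-2}$ and $y_Ev/M_E\simeq0.009$. Every other solution of the sum rule is obtained by choosing $a$ along the first column of $U$ and setting $\Omega_{\tau\tau}=M_{ee}/f_{e\tau}^2$ and $\Omega_{e\mu}=M_{\tau\tau}/(2f_{e\tau}f_{\mu\tau})$.

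\section{Summary}
We have studied the two-loop mechanism in which $L_e-L_\mu$ is broken only by the couplings of $h^+$. Its consequences are
\begin{enumerate}
\item the sum rule (\ref{sumrule}) for $\Delta m^2_\odot/\Delta m^2_{atm}$, which involves no coupling, heavy mass or loop function;
\item the normal ordering with $m_1=0$, and hence $\sum_im_i\simeq59$ meV;
\item the bound $\sin^2\theta_{23}\geq0.511\pm0.014$, which is saturated if CP is conserved;
\item unique values of $\cos\delta$ and $|M_{ee}|$, with $|\delta-180^\circ|\lesssim15^\circ$ and $|M_{ee}|=3.2$--$3.7$ meV for the central values (\ref{data}) and $\sin^2\theta_{23}\leq0.58$.
\end{enumerate}
For the normal ordering, every other pattern of zeros in $\Omega$ is excluded, predicts only $m_1=0$, or is the $\mu$--$\tau$ mirror image of this one.

We close with three remarks.
\begin{itemize}
\item The model relates the observables to one another and does not calculate all of them. Its five parameters are fixed by the two mass splittings and the three angles, and the sign of $\sin\delta$ is left open.
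\item The model would be ruled out by the inverted ordering, by nearly maximal CP violation, or by a value of $\theta_{23}$ well inside the first octant.
\item The decays of $k^{++}$ into ordinary leptons are restricted to $\tau^+\tau^+$ and $e^+\mu^+$, whereas $\mu^+\mu^+$ dominates in the model of Ref.\cite{Anarchy}. The known relation $B(h^+\to\ell_\alpha^+\nu)=(1-P_{\alpha1})/2$ \cite{General}, combined with the predicted $\delta$, gives
\begin{equation}
B(h^+\to e^+\nu):B(h^+\to\mu^+\nu):B(h^+\to\tau^+\nu)\simeq0.16:0.46:0.38,
\end{equation}
in contrast to the ratio $2:1:1$ found with $L'$ \cite{KY}.
\end{itemize}

\end{document}
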